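\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Finite Quotients and Dihedral Lamplighters]{Computable Finite Quotients and Dihedral Lamplighters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rauzy proved that, for finitely generated residually finite groups,
having solvable word problem and having computable finite quotients
are independent properties. We give a short and self-contained proof.
Both examples have two generators, and both come from one commutator
computation in a lamplighter group with dihedral lamps.
\end{abstract}

\maketitle

\section*{Introduction}

To know whether a map from the generators of a finitely presented
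group to a finite group defines a morphism, one only has finitely many
relations to check. If the group is also residually finite, a search
through all such maps will detect any given non-trivial element. This
is the heart of McKinsey's solution to the word problem in these groups
(\cite{McKinsey}). In \cite{Rauzy}, Rauzy isolated the property
that makes the search possible:

\begin{defn}
A group $G$ with a finite generating set $S$ has \emph{computable
finite quotients} (CFQ) if it is decidable, given a finite group $F$
and a map $f:S\to F$, whether $f$ extends to a morphism $G\to F$.
\end{defn}

The main result of \cite{Rauzy} consists of the two theorems below,
which are stated there for finitely generated groups.

\begin{thm}\label{thm:WP}
Some two-generated residually finite group has solvable word problem
and does not have CFQ.
\end{thm}

\begin{thm}\label{thm:CFQ}
Some two-generated residually finite group has CFQ and is not
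recursively presented. In particular, its word problem is unsolvable.
\end{thm}

Rauzy works with Dyson's doubles of the lamplighter group
(\cite{Dyson}), which are indexed by subsets of $\Z$. Using normal
forms in amalgamated products and the residual finiteness of amalgams
of finite groups, he translates each property of the group into a
property of the subset. He then builds two suitable subsets that are
closed in the profinite topology. He also deduces
Theorem~\ref{thm:CFQ} from a much deeper result, Slobodskoi's
simulation of Minsky machines in a finitely presented group
(\cite{Slobodskoi}, see \cite{BW}). Theorem~\ref{thm:WP} follows as
well from the stronger results of \cite{RauzyHigman}, again based on
Dyson's groups, and from those of Darbinyan (\cite{Darbinyan}), who
develops the structure theory of a family of two-generated subgroups
of iterated wreath products.

The proofs given here need no normal form, no topology, and no
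structure theory. For Theorem~\ref{thm:CFQ}, we write down a
presentation of which any given finite group sees only finitely many
relations. For Theorem~\ref{thm:WP}, we write down two permutations,
and non-trivial words $g_n$ in them such that, if the $n$-th Turing
machine halts, the order of $g_n$ is a prime larger than its running
time. The only substantial fact we take for granted is that the halting
problem is unsolvable.

Several ideas are borrowed. Our permutation groups are two-generated
variants of Brieussel's diagonal products of lamplighter groups with
dihedral lamps, introduced in \cite{Brieussel} to study random walks.
Diagonal products of this kind go back to B.~H.~Neumann
(\cite{Neumann}), and isolating a coordinate by the commutator of a
function with one of its translates goes back to \cite{NN}. Relations
indexed by integers, which become periodic in finite quotients, are
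used in \cite{Dyson,Meskin}. They are applied to CFQ in \cite{Rauzy},
as is the passage to the largest residually finite quotient. Reading a
bound on a running time from a finite quotient is the strategy of
\cite{RauzyHigman}. Other constructions of elements that survive only
in large finite quotients can be found in
\cite{BRS,Darbinyan,Vandeputte}.

The first section contains the commutator computation, and the second
one proves both theorems. The third consists of remarks on which the
proofs do not depend.

Throughout, $M_1,M_2,\dots$ is an effective list of all Turing
machines, and $h(n)\in\mathbb{N}\cup\{\infty\}$ is the running time of
$M_n$ on the empty input. One can effectively compare $h(n)$ with any
given integer, but the set $\{n : h(n)=\infty\}$ is not recursively
enumerable.

\section{Basic properties}

\subsection{CFQ groups}\label{sub:CFQ}

Finite groups may be given by finite presentations or by multiplication
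tables, since each description can be computed from the other. The
choice of $S$ does not matter either. Given a map on another finite
generating set, compute the values it forces on $S$, test whether they
define a morphism, and if so compare that morphism with the given map.

The \emph{finitary image} $\Gamma_f$ of a group $\Gamma$ is its
quotient by the intersection of the kernels of all its morphisms to
finite groups. By construction, $\Gamma_f$ is residually finite and has
the same morphisms to finite groups as $\Gamma$. Thus it has CFQ if
$\Gamma$ does.

\subsection{Dihedral lamplighters}

In the free group $\mathcal{F}$ on $s$ and $t$, put
\[
s_j=t^jst^{-j},\qquad c_j=s\,s_j\,s^{-1}s_j^{-1}\qquad(j\in\Z).
\]
Let $0<r<N$ be integers, and let $q$ be either $0$ or an odd integer
greater than~$1$. Denote by $X(N,r,q)$ the set $\Z/N\Z\times\Z/q\Z$
with the following left action of $\mathcal{F}$:
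\[
t(i,u)=(i+1,u),\qquad
s(i,u)=\begin{cases}
(i,-u) & \text{if } i=0,\\
(i,1-u) & \text{if } i=r,\\
(i,u) & \text{otherwise.}
\end{cases}
\]
We call $\{i\}\times\Z/q\Z$ the \emph{fibre} $i$. Thus $s_j$ acts with
order two: by the reflection $\sigma:u\mapsto-u$ on the fibre $j$, by
the reflection $\tau:u\mapsto1-u$ on the fibre $j+r$, and trivially
elsewhere.

\begin{lem}\label{lem:comm}
On $X(N,r,q)$, the word $c_j$ acts trivially if
$j\not\equiv\pm r\pmod N$. The word $c_r$ acts with order $q$ if
$q\neq0$, and with infinite order if $q=0$.
\end{lem}

\begin{proof}
If $j\equiv0$, then $s$ and $s_j$ act in the same way. If
$j\not\equiv0,\pm r$, their supports are disjoint. This proves the
first claim.

On each fibre, $s$ and $s_r$ act by elements of
$\{\mathrm{id},\sigma,\tau\}$. As $\tau\sigma$ is the translation
by~$1$, the word $c_r$ translates each fibre by $0$ or $\pm2$. On the
fibre $r$ it acts as $(\tau\sigma)^2$, the translation by $2$. The
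second claim follows.
\end{proof}

\section{The two unsolvability results}

\subsection{A presentation for Theorem \ref{thm:CFQ}}

With $n$ and $k$ ranging over integers, define
\[
\Gamma=\langle\, s,t \mid c_{n!+k!},\ \ 1\le n<k\le h(n)\,\rangle.
\]

\begin{lem}\label{lem:CFQ}
The group $\Gamma$ has CFQ.
\end{lem}

\begin{proof}
Give $s$ and $t$ values in a finite group $F$ of order $N$. The value
of $c_j$ then depends only on $j$ modulo $N$. A relator $c_{n!+k!}$
with $n\ge N$ has the value of $c_0=1$. A relator with $n<N<k$ has the
value of $c_{n!+N!}$, which is also a relator. So it suffices to check
the relators with $k\le N$. These are finitely many, and they can be
listed effectively.
\end{proof}

\begin{lem}\label{lem:halt}
For $n\geq1$, the word $c_{n!}$ is trivial in $\Gamma_f$ if and only if
$h(n)=\infty$.
\end{lem}

\begin{proof}
Suppose that $h(n)=\infty$. In a finite quotient $F$ of $\Gamma$, the
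word $c_{n!}$ has the same value as the relator $c_{n!+k!}$ for any
$k>\max(n,|F|)$, so it is trivial.

Suppose that $h(n)<\infty$, and fix $K>\max(n,h(n),3)$. By
Lemma~\ref{lem:comm}, $c_{n!}$ acts non-trivially on the finite set
$X(K!,n!,3)$. It remains to see that every relator $c_{m!+k!}$, with
$1\le m<k\le h(m)$, acts trivially on this set. Reduce $m!+k!$ modulo
$K!$ by dropping the factorials of integers $\ge K$. The result $j$ is
one of the following:
\begin{itemize}
\item $0$, if $K\le m$;
\item $m!$, if $m<K\le k$, and then $m\ne n$ because $h(m)\ge K>h(n)$;
\item $m!+k!$, if $k<K$, which lies strictly between $k!$ and $(k+1)!$.
\end{itemize}
In each case $j\neq n!$, and so
\[
0<|j-n!|\le j+n!\le3\,(K-1)!<K!.
\]
Hence $j\not\equiv\pm n!\pmod{K!}$, and Lemma~\ref{lem:comm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CFQ}]
The group $\Gamma_f$ is residually finite, and it has CFQ by
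Lemma~\ref{lem:CFQ} and Section~\ref{sub:CFQ}. By Lemma~\ref{lem:halt},
the set of words that are trivial in $\Gamma_f$ is not recursively
enumerable, so $\Gamma_f$ is not recursively presented.
\end{proof}

\subsection{A permutation group for Theorem \ref{thm:WP}}

For $n\ge1$, let $q_n$ be the least odd prime greater than $h(n)$ if
$M_n$ halts, and let $q_n=0$ otherwise. Let $G$ be the group of
permutations generated by $s$ and $t$ on the disjoint union of the sets
\[
X_n=X(2^{n+1},2^n,q_n).
\]

\begin{lem}\label{lem:WP}
The group $G$ is residually finite and has solvable word problem.
\end{lem}

\begin{proof}
A non-trivial element of $G$ moves a point of some $X_n$. If $q_n\ne0$,
this set is finite. If $q_n=0$, reducing the second coordinate modulo a
large integer gives a finite $G$-set in which the point is still moved.
Thus $G$ is residually finite.

Next, given $n$ and an integer $b$, we can decide whether $q_n$ divides
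$b$. Indeed, if $b\neq0$, run $M_n$ for $|b|$ steps. If it halts, we
know $q_n$. If not, $q_n$ is zero or exceeds $|b|$, so it does not
divide $b$.

Now let $w$ be a word of length $\ell$. If the exponent sum of $t$ in
$w$ is not zero, $w$ moves the fibres of $X_n$ for large $n$, and
$w\ne1$ in $G$. Otherwise, rewrite $w$ in $\mathcal{F}$ as a product of
words $s_j^{\pm1}$ with $|j|\le\ell$.

When $2^n>2\ell$, these $s_j$ act on $X_n$ as involutions with pairwise
disjoint supports. So $w$ acts trivially on all such $X_n$ exactly when
each index $j$ occurs an even number of times in the product.

For each of the finitely many remaining $n$, compose the reflections
over $\Z$ to find integers $a_i=\pm1$ and $b_i$ such that $w$ acts on
the fibre $i$ of $X_n$ by $u\mapsto a_iu+b_i$. This does not require
knowing $q_n$. Then $w$ acts trivially on $X_n$ exactly when $q_n$
divides every $a_i-1$ and every $b_i$, which we can decide.
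\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WP}]
By Lemma~\ref{lem:WP}, we only have to show that $G$ does not have CFQ.
Put $g_n=c_{2^n}$. Since $2^n\equiv\pm2^m\pmod{2^{m+1}}$ only when
$m=n$, Lemma~\ref{lem:comm} shows that $g_n$ acts non-trivially on
$X_n$ and trivially on every other $X_m$. It also shows that, if $M_n$
halts, then $g_n$ has prime order $q_n$ in $G$.

Suppose that $G$ has CFQ. Given $n$, search for a morphism from $G$ to
a finite group $F$ in which $g_n$ has non-trivial image. The search
ends, because $G$ is residually finite. If $M_n$ halts, this image has
order $q_n$, so that
\[
h(n)<q_n\le|F|.
\]
Running $M_n$ for $|F|$ steps therefore decides whether it halts, a
contradiction.
\end{proof}

\section{Derived length and the depth function}

\begin{rem}
Both examples can be taken solvable of derived length at most three.
The group induced on $X(N,r,q)$ lies in the wreath product of a
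dihedral group by a cyclic group, so its third derived subgroup is
trivial. The same then holds for $G$. For Theorem~\ref{thm:CFQ},
replace $\Gamma$ by $\Gamma/\Gamma'''$. The proof of
Lemma~\ref{lem:halt} is unchanged. In Lemma~\ref{lem:CFQ}, one checks
in addition that the values of $s$ and $t$ generate a subgroup of
derived length at most three.
\end{rem}

The \emph{depth function} $\rho(\ell)$ of a finitely generated
residually finite group is the least integer such that each non-trivial
element of length at most $\ell$ survives in a quotient of order at
most $\rho(\ell)$.

\begin{rem}
The group $G$ also recovers the results of \cite{RauzyHigman}. Since
$g_n$ has length at most $2^{n+2}+4$, we have
$h(n)<\rho(2^{n+2}+4)$ whenever $M_n$ halts. So the depth function of
$G$ has no recursive upper bound. Moreover, $G$ embeds in no finitely
presented residually finite group, since the search for $F$ in the
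proof of Theorem~\ref{thm:WP} could be carried out in that group.
\end{rem}

\begin{rem}
In contrast, the example given for Theorem~\ref{thm:WP} in \cite{Rauzy}
has a recursively bounded depth function. To obtain this behaviour,
take $q_n=3^{h(n)+1}$ when $M_n$ halts. The proof of
Lemma~\ref{lem:WP} is unchanged. The action of $\mathcal{F}$ on
$X(2^{n+1},2^n,5)$ factors through the new group if $h(n)=\infty$, by
reduction modulo $5$. It does not if $h(n)<\infty$, because the order
of $g_n$ is then a power of $3$. So CFQ still fails. Finally, by the
proof of Lemma~\ref{lem:WP}, a non-trivial element of length $\ell$
acts non-trivially on some $X_n$ with $n\le\ell+1$. As $|b_i|\le\ell$,
it still does so when the second coordinate is reduced modulo
$\gcd(q_n,3^\ell)$. Hence $\rho(\ell)\le(2^{\ell+2}3^\ell)!$.
\end{rem}

\end{document}
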